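\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bL}{{\bf L}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Galois equivariance of the Jordan decomposition]
{A case-free proof of the Galois equivariance of the Jordan decomposition of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

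\begin{abstract}
Srinivasan and Vinroot showed that the Digne--Michel Jordan decomposition of characters, for a finite reductive group with connected center, commutes with Galois automorphisms. We give a short proof in which their case analysis of Frobenius eigenvalues is replaced by the sign of one Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The group $\Gal(\overline{\QQ}/\QQ)$ permutes the irreducible characters of every finite group, and questions such as Navarro's form of the McKay conjecture \cite{Na04} ask for control of this permutation. The irreducible characters of a finite reductive group with connected center are labeled by pairs $(s,\nu)$, where $s$ is a semisimple element of the dual group and $\nu$ is a unipotent character of its centralizer. This Jordan decomposition is due to Lusztig \cite{Lu84}, and was made unique by Digne and Michel \cite{DiMi90}, whose normalization we use. Our purpose is to simplify the proof of the following result of Srinivasan and Vinroot \cite[Theorem 5.1]{SrVi20}.

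\begin{thm}[Theorem \ref{Main} and Corollary \ref{Field}]
Let $\bG$ be a connected reductive group over $\FF_q$ with Frobenius morphism $F$, and assume $Z(\bG)$ is connected. Write $m$ for the exponent of $\bG^F$, and let $\sigma\in\Gal(\QQ(\zeta_m)/\QQ)$ send the primitive $m$th root of unity $\zeta_m$ to $\zeta_m^r$. If the irreducible character $\chi$ of $\bG^F$ is labeled by $(s,\nu)$, then ${}^\sigma\chi$ is labeled by $(s^r,{}^\sigma\nu)$.
\end{thm}

Complex conjugation had been treated in \cite{SrVi15}, and Schaeffer Fry, Taylor, and Vinroot \cite{STV} later used regular embeddings to pass from connected centers to connected centralizers. We keep the plan of \cite{SrVi15,SrVi20}, which is to conjugate the Jordan decomposition by $\sigma$ and appeal to uniqueness. There is one real obstacle. One of the conditions of Digne and Michel matches certain eigenvalues of Frobenius up to powers of a square root $q^{\delta/2}$, and $\sigma$ may change the sign of this square root. So one has to show that the eigenvalues match up to powers of $q^\delta$. In \cite{SrVi20} this is done by reducing to simple adjoint groups, through central quotients, direct products, and restriction of scalars, and then going through the eigenvalues computed for each type, with separate arguments for ${}^2A_n$, ${}^2E_6$, $E_7$, and $E_8$.

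We observe instead that the missing information is contained in another of the conditions, which matches multiplicities in the Deligne--Lusztig characters $R_w$. If $w$ is a shortest element with $\langle R_w,\rho\rangle\neq0$, then the eigenvalues attached to $\rho$ have even weight when this multiplicity is positive, and odd weight when it is negative (Proposition \ref{Sign}). This follows from the Weil conjectures, applied to one smooth projective variety. No eigenvalue has to be computed, and there is no reduction to simple groups. We also do without the induction on rank and the comparison of the exponents of $\bG^F$ and its dual which appear in \cite{SrVi20}. The classification of characters enters only through the theorem of Digne and Michel which defines the map in question.

The ideas behind Proposition \ref{Sign} are Lusztig's. He showed that a unipotent representation occurs in intersection cohomology in degrees of a single parity (see \cite{Lu84} and \cite[1.4]{Lu02}). Arguments with a shortest $w$ appear in \cite[3.10]{Lu78} and in \cite[2.14]{Lu02}, the latter inspired by Ohmori. Counting points by means of the Hecke algebra is also standard \cite{DiMi85,DMR07}. Our contribution is to use this sign to compare a group with its dual.

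The paper is arranged as follows. Section \ref{Prelim} fixes notation. Section \ref{Chars} describes the Galois action on the basic constructions and proves the sign rule. In Section \ref{Jordan} we state the theorem of Digne and Michel and apply the sign rule to it, and in Section \ref{Results} we deduce the main theorem.

\section{Preliminaries on Reductive Groups}\label{Prelim}

Throughout, $\bG$ is a connected reductive group over $\FF_q$ with Frobenius morphism $F$, and $(\bG^*,F^*)$ is its dual. We fix an $F$-stable Borel subgroup $\bB$ and an $F$-stable maximal torus in it, with Weyl group $W$ and length function $l$. Let $\delta$ be the order of $F$ as an automorphism of $W$, and put $Q=q^\delta$. Let $\ve_{\bG}$ be $1$ or $-1$ according as the $\FF_q$-rank of $\bG$ is even or odd.

We use the following facts on duality \cite[Chapter 4]{Ca85}, \cite[Chapter 13]{DiMi91}. The Weyl group of $\bG^*$ is identified with $W$ as a Coxeter group, and $F^*$ acts on it as the inverse of $F$. So $Q$ and $W^F$ are the same for both groups. A maximal torus of $\bG$ of type $w$ is dual to one of $\bG^*$ of type $w^\vee=F^*(w^{-1})$, and $w\mapsto w^\vee$ is a length-preserving permutation of $W$. For each $F^*$-stable maximal torus $\bT^*$ of $\bG^*$ we fix a dual torus $\bT$ in $\bG$, with the resulting isomorphism $s\mapsto\hat s$ from $\bT^{*F^*}$ to the character group of $\bT^F$. There is likewise a homomorphism $z\mapsto\hat z$ from $Z(\bG^*)^{F^*}$ to the group of linear characters of $\bG^F$.

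Fix $\sigma\in\Gal(\overline{\QQ}/\QQ)$, and write ${}^\sigma\chi=\sigma\circ\chi$ for any virtual character $\chi$. Given an element $x$ of a finite group, choose $n\geq1$ with $x^n=1$ and $r$ with $\sigma(\zeta_n)=\zeta_n^r$, and put
$$x^\sigma=x^r.$$
This is independent of the choices, since $\sigma$ determines $r$ modulo the order of $x$. The elements $x$ and $x^\sigma$ generate the same subgroup. The operation $x\mapsto x^\sigma$ commutes with homomorphisms and respects products of commuting elements. On a group of linear characters it is $\theta\mapsto{}^\sigma\theta$, and so
\begin{equation}\label{Hat}
{}^\sigma\hat s=\widehat{s^\sigma}\quad\text{and}\quad{}^\sigma\hat z=\widehat{z^\sigma}.
\end{equation}

\section{Characters of Finite Reductive Groups}\label{Chars}

Cohomology has coefficients in $\overline{\QQ}_\ell$, where $\ell\nmid q$, and we identify this field with $\CC$. For class functions on a finite group $\Gamma$ we put $\langle f,f'\rangle=|\Gamma|^{-1}\sum_g f(g)f'(g^{-1})$. For functions with values in $\overline{\QQ}$, this pairing commutes with $\sigma$.

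\subsection{Lusztig induction and Lusztig series}

Let $\bL$ be an $F$-stable Levi complement of a parabolic subgroup of $\bG$, which we keep fixed and omit from the notation. Lusztig induction has the form
\begin{equation}\label{Kernel}
R_{\bL}^{\bG}(\xi)(g)=\frac1{|\bL^F|}\sum_{x\in\bL^F}\mathcal L(g,x)\,\xi(x^{-1}),
\end{equation}
where the Lefschetz numbers $\mathcal L(g,x)$ are integers \cite[10.6 and 11.2]{DiMi91}. For semisimple $s\in\bG^{*F^*}$, the series $\cE(\bG^F,s)$ consists of the irreducible constituents of the $R_{\bT}^{\bG}(\hat s)$ with $s\in\bT^*$. The next lemma is well known.

\begin{lemma}\label{Formal}
The map $\chi\mapsto{}^\sigma\chi$ commutes with Lusztig induction, carries $\cE(\bG^F,s)$ bijectively onto $\cE(\bG^F,s^\sigma)$, and preserves cuspidality.
\end{lemma}

\begin{proof}
The coefficients in \eqref{Kernel} are rational, which gives the first claim. The second follows from the first and \eqref{Hat}, as $s$ and $s^\sigma$ lie in the same tori. Finally, $\chi$ is cuspidal exactly when $\sum_{u\in\bU^F}\chi(u)=0$ for the unipotent radical $\bU$ of every proper $F$-stable parabolic subgroup, and $\sigma$ preserves these equations.
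\end{proof}

\subsection{Unipotent characters}

Let $\cB=\bG/\bB$. The pair $(x\bB,x'\bB)$ has \emph{relative position} $w\in W$ if $x^{-1}x'\in\bB w\bB$. The Deligne--Lusztig variety $X_w$ consists of the $b\in\cB$ such that $(b,F(b))$ has relative position $w$. The character $R_w$ of $\bG^F$ on $\sum_i(-1)^iH^i_c(X_w)$ equals $R_{\bT}^{\bG}({\bf 1})$ for $\bT$ of type $w$, and the irreducible constituents of the $R_w$ are the \emph{unipotent} characters.

Given a reduced expression $w=a_1\cdots a_d$, let $Y$ be the variety of all $(b_0,\dots,b_d)\in\cB^{d+1}$ such that $b_d=F(b_0)$ and each $(b_{j-1},b_j)$ has relative position $a_j$ or $1$. It is smooth and projective \cite[9.10 and 9.11]{DeLu76}.

Let $X$ be one of the varieties $X_w$ or $Y$. It is defined over $\FF_Q$, and its Frobenius morphism $F^\delta$ commutes with the action of $\bG^F$. For $\alpha\in\CC^\times$, write $H^i_c(X)_\alpha$ for the generalized $\alpha$-eigenspace of $F^\delta$. We quote two general theorems.
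\begin{itemize}
\item[(L)] (Lusztig \cite[Corollary 3.9]{Lu78}.) For a unipotent character $\rho$, the numbers $\alpha$ such that $\rho$ occurs in $H^i_c(X_w)_\alpha$, for some $i$ and $w$, lie in a single coset of $Q^{\ZZ}$ in $\CC^\times$. We denote this coset by $\Lambda(\rho)$.
\item[(D)] (Deligne \cite[Th\'eor\`eme 1.6]{De74}.) The eigenvalues of Frobenius on the $i$th cohomology of a smooth projective variety over $\FF_Q$ are algebraic numbers of absolute value $Q^{i/2}$.
\end{itemize}

For $n\geq1$, $g\in\bG^F$, and an irreducible character $\rho$, define the integers
\begin{align*}
N_{X,n}(g)&=\#\{x\in X\mid F^{\delta n}(x)=gx\},\\
\mu_X(\rho,\alpha)&=\sum_i(-1)^i\langle H^i_c(X)_\alpha,\rho\rangle.
\end{align*}
Note that $\sum_\alpha\mu_{X_w}(\rho,\alpha)=\langle R_w,\rho\rangle$. The map $g^{-1}F^{\delta n}$ is a Frobenius morphism of $X$, so Grothendieck's trace formula (used as in \cite[3.3]{DeLu76}) gives
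\begin{equation}\label{Trace}
\langle N_{X,n},\rho\rangle=\sum_\alpha\mu_X(\rho,\alpha)\,\alpha^n\qquad(n\geq1).
\end{equation}
The sequences $(\alpha^n)_{n\geq1}$ for distinct $\alpha\in\CC^\times$ are linearly independent, so we may compare coefficients in sums of this kind.

\begin{proposition}\label{Sign}
Let $\rho$ be a unipotent character of $\bG^F$, and let $w\in W$ have least length subject to $\langle R_w,\rho\rangle\neq0$. Then every $\alpha\in\Lambda(\rho)$ is algebraic, and $|\alpha|=Q^{i/2}$ for an integer $i$ such that $(-1)^i$ is the sign of $\langle R_w,\rho\rangle$.
\end{proposition}

\begin{proof}
Form $Y$ from a reduced expression $w=a_1\cdots a_d$. In the Hecke algebra of $W$ over $\ZZ[u]$, with standard basis $(T_y)$ and $T_a^2=(u-1)T_a+u$ for simple reflections $a$, write
$$(1+T_{a_1})\cdots(1+T_{a_d})=\sum_{y\in W}c_y(u)T_y,\qquad c_y(u)=\sum_j c_{y,j}u^j.$$
On expanding the product, we see that $c_w=1$ and that every other $y$ with $c_y\neq0$ is shorter than $w$. We claim that
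\begin{equation}\label{Count}
N_{Y,n}=\sum_y c_y(Q^n)\,N_{X_y,n}.
\end{equation}
Fix $g\in\bG^F$ and let $\Omega=\{b\in\cB\mid F^{\delta n}(b)=gb\}$. This set is stable under $F$, and by Lang's theorem it is a $\bG$-translate of $\cB(\FF_{Q^n})$. Hence, by Iwahori's relations \cite{Iw64}, we obtain a representation of the Hecke algebra by sending $u$ to $Q^n$ and $T_y$ to the $\Omega\times\Omega$ incidence matrix of relative position $y$. The number of points of $Y\cap\Omega^{d+1}$ with first coordinate $b\in\Omega$ is the $(b,F(b))$ entry of the matrix of $(1+T_{a_1})\cdots(1+T_{a_d})$, which is $c_y(Q^n)$ when $b\in X_y$. Summing over $b$ proves \eqref{Count}.

By \eqref{Trace} and \eqref{Count},
$$\mu_Y(\rho,\alpha)=\sum_{y,j}c_{y,j}\,\mu_{X_y}(\rho,Q^{-j}\alpha).$$
By (L), this vanishes unless $\alpha\in\Lambda(\rho)$. Summing over $\alpha$ and using the minimality of $w$, we get
$$\sum_{\alpha\in\Lambda(\rho)}\mu_Y(\rho,\alpha)=\sum_y c_y(1)\langle R_y,\rho\rangle=\langle R_w,\rho\rangle.$$
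So for some $\alpha\in\Lambda(\rho)$, the integer $\mu_Y(\rho,\alpha)$ is nonzero and has the sign of $\langle R_w,\rho\rangle$. By (D), this $\alpha$ is algebraic and occurs in the cohomology of $Y$ in just one degree $i$, given by $|\alpha|=Q^{i/2}$. The sign of $\mu_Y(\rho,\alpha)$ is therefore $(-1)^i$. This proves the statement for one element of $\Lambda(\rho)$, and so for all of them, since multiplying $\alpha$ by $Q$ adds $2$ to $i$.
\end{proof}

The next fact is due to Digne and Michel \cite[III.3.4]{DiMi85} (see also \cite[Lemma 4.3]{GeMa03}). It can be read off from \eqref{Trace}.

\begin{lemma}\label{Eigen}
For every unipotent character $\rho$, we have $\Lambda({}^\sigma\rho)=\sigma(\Lambda(\rho))$.
\end{lemma}

\begin{proof}
Choose $w$ with $\langle R_w,\rho\rangle\neq0$, and then $\alpha\in\Lambda(\rho)$ with $\mu_{X_w}(\rho,\alpha)\neq0$. As $N_{X_w,n}$ is integer-valued, applying $\sigma$ to \eqref{Trace} and comparing coefficients gives $\mu_{X_w}({}^\sigma\rho,\sigma(\alpha))=\mu_{X_w}(\rho,\alpha)$. Thus $\Lambda({}^\sigma\rho)=\sigma(\alpha)Q^{\ZZ}$.
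\end{proof}

\subsection{Principal series}

For $w\in W^F$, let $e_w\in\QQ\bG^F$ be the sum of the elements of $\bB^Fw\bB^F$ divided by $|\bB^F|$. These elements form the standard basis of the Hecke algebra $e_1\CC\bG^Fe_1$. The corresponding elements $e_w^*$ for the dual group span its Hecke algebra, and the two algebras are identified by $e_w\mapsto e_w^*$. Extend characters linearly to the group algebra. A unipotent character $\chi$ is in the principal series exactly when $\chi(e_1)\neq0$, and its character of the Hecke algebra is then $e_w\mapsto\chi(e_w)$ \cite[Theorem 11.25]{CuRe81}. Since $e_w$ has rational coefficients,
\begin{equation}\label{Hecke}
({}^\sigma\chi)(e_w)=\sigma(\chi(e_w)).
\end{equation}

\section{Jordan Decomposition of Characters}\label{Jordan}

The Jordan decomposition is defined by the following theorem \cite[Theorem 7.1]{DiMi90}, which we state as in \cite[Theorem 4.7.1]{GeMa20}, with equations in place of diagrams. We write $\bH=C_{\bG^*}(s)$, which is connected when $Z(\bG)$ is, and we extend all maps additively to virtual characters.

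\begin{theorem}[Digne and Michel]\label{DM}
There is exactly one family of bijections
$$J_s=J_s^{\bG}:\cE(\bG^F,s)\longrightarrow\cE(\bH^{F^*},1),$$
indexed by the groups $(\bG,F)$ with connected center and the semisimple elements $s\in\bG^{*F^*}$, with the following properties for all $\chi\in\cE(\bG^F,s)$.
\begin{enumerate}
\item For each $F^*$-stable maximal torus $\bT^*$ of $\bH$,
$$\langle R_{\bT}^{\bG}(\hat s),\chi\rangle=\ve_{\bG}\ve_{\bH}\langle R_{\bT^*}^{\bH}({\bf 1}),J_s(\chi)\rangle.$$
\item When $s=1$:
\begin{itemize}
\item[(a)] $\Lambda(J_1(\chi))=Q^{k/2}\Lambda(\chi)$ for some integer $k$;
\item[(b)] if $\chi(e_1)\neq0$, then $J_1(\chi)(e_w^*)=\chi(e_w)$ for all $w\in W^F$.
\end{itemize}
\item For $z\in Z(\bG^*)^{F^*}$, we have $J_{sz}(\chi\otimes\hat z)=J_s(\chi)$.
\item Let $\bL^*$ be an $F^*$-stable Levi subgroup of $\bG^*$ containing $\bH$, with dual $\bL\subseteq\bG$. For $\xi\in\cE(\bL^F,s)$,
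$$J_s^{\bG}(R_{\bL}^{\bG}(\xi))=\ve_{\bG}\ve_{\bL}\,J_s^{\bL}(\xi).$$
\item Let $\bG$ have type $E_8$, and let $\bH$ have root system $E_7\times A_1$ or $E_6\times A_2$. Let $\bL^*\subseteq\bH$ be an $F^*$-stable Levi subgroup of $\bG^*$ of type $E_7$ or $E_6$, respectively, with dual $\bL\subseteq\bG$. For cuspidal $\xi\in\cE(\bL^F,s)$,
$$J_s^{\bG}(R_{\bL}^{\bG}(\xi))=\ve_{\bG}\ve_{\bH}\,R_{\bL^*}^{\bH}(J_s^{\bL}(\xi)).$$
\item Let $\varphi:(\bG,F)\to(\bG_1,F_1)$ be an epimorphism whose kernel is a central torus, and let $s=\varphi^*(s_1)$. For $\xi\in\cE(\bG_1^{F_1},s_1)$,
$$J_s^{\bG}(\xi\circ\varphi)\circ\varphi^*=J_{s_1}^{\bG_1}(\xi).$$
\item For a direct product $\bG=\prod_i\bG_i$ of $F$-stable subgroups and $s=(s_i)$, we have $J_s^{\bG}=\prod_iJ_{s_i}^{\bG_i}$.
\end{enumerate}
\end{theorem}

The signs in (4) and (5) are dictated by character degrees and are often suppressed. They depend only on the groups involved, and have no effect on our argument.

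The following sharper form of (2a) is \cite[Proposition 4.1]{SrVi20}, which is where the case analysis of that paper is used. It is now a direct consequence of the sign rule.

\begin{proposition}\label{Sharp}
If $Z(\bG)$ is connected and $\chi$ is a unipotent character of $\bG^F$, then $\Lambda(J_1(\chi))=\Lambda(\chi)$.
\end{proposition}

\begin{proof}
Put $\psi=J_1(\chi)$. By (1), we have $\langle R_w,\chi\rangle=\langle R_{w^\vee},\psi\rangle$ for all $w\in W$, where $R_{w^\vee}$ is taken in the dual group. So if $w$ is a shortest element with nonzero multiplicity for $\chi$, then $w^\vee$ is one for $\psi$, and the two multiplicities are equal. Take $\alpha\in\Lambda(\chi)$, with $|\alpha|=Q^{i/2}$. By (2a), $Q^{k/2}\alpha\in\Lambda(\psi)$ for some integer $k$. Proposition \ref{Sign}, applied to $\chi$ and to $\psi$, gives $(-1)^i=(-1)^{i+k}$. Hence $k$ is even, and $\alpha\in\Lambda(\psi)$.
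\end{proof}

\section{Main Results}\label{Results}

\begin{theorem}\label{Main}
Assume $Z(\bG)$ is connected, let $m$ be the exponent of $\bG^F$, and let $\sigma\in\Gal(\overline{\QQ}/\QQ)$ satisfy $\sigma(\zeta_m)=\zeta_m^r$. For every semisimple $s\in\bG^{*F^*}$ and every $\chi\in\cE(\bG^F,s)$, we have ${}^\sigma\chi\in\cE(\bG^F,s^r)$ and
$$J_{s^r}({}^\sigma\chi)={}^\sigma(J_s(\chi)).$$
\end{theorem}

\begin{proof}
The element $s$ has the same order as a linear character $\hat s$ of a subgroup $\bT^F$ of $\bG^F$. So $s^m=1$, and $s^r=s^\sigma$. The first assertion now follows from Lemma \ref{Formal}.

We prove $J_{s^\sigma}({}^\sigma\chi)={}^\sigma(J_s(\chi))$ for all $\bG$ and $s$ at once. Since $s$ and $s^\sigma$ have the same centralizer $\bH$, Lemma \ref{Formal} shows that the formula
$${}^\sigma(K_s^{\bG}(\chi))=J_{s^\sigma}^{\bG}({}^\sigma\chi)$$
defines a family of bijections $K_s^{\bG}:\cE(\bG^F,s)\to\cE(\bH^{F^*},1)$. We must show $K=J$, and it suffices to check that $K$ has the properties in Theorem \ref{DM}.

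For (2a), Lemma \ref{Eigen} and Proposition \ref{Sharp} give
$$\sigma(\Lambda(K_1(\chi)))=\Lambda(J_1({}^\sigma\chi))=\Lambda({}^\sigma\chi)=\sigma(\Lambda(\chi)),$$
so $\Lambda(K_1(\chi))=\Lambda(\chi)$.

Each remaining property is an equation, which may be checked after applying $\sigma$ to both sides. Now $\sigma$ commutes with inner products, with products of characters, with composition with homomorphisms, and with Lusztig induction. Using also \eqref{Hat} and \eqref{Hecke}, and writing $x'=x^\sigma$ for elements and $\xi'={}^\sigma\xi$ for characters, we find that the equations required of $K$ become
\begin{align*}
\langle R_{\bT}^{\bG}(\widehat{s'}),\chi'\rangle&=\ve_{\bG}\ve_{\bH}\langle R_{\bT^*}^{\bH}({\bf 1}),J_{s'}(\chi')\rangle,\tag{1}\\
J_1(\chi')(e_w^*)&=\chi'(e_w),\tag{2b}\\
J_{s'z'}(\chi'\otimes\widehat{z'})&=J_{s'}(\chi'),\tag{3}\\
J_{s'}^{\bG}(R_{\bL}^{\bG}(\xi'))&=\ve_{\bG}\ve_{\bL}\,J_{s'}^{\bL}(\xi'),\tag{4}\\
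J_{s'}^{\bG}(R_{\bL}^{\bG}(\xi'))&=\ve_{\bG}\ve_{\bH}\,R_{\bL^*}^{\bH}(J_{s'}^{\bL}(\xi')),\tag{5}\\
J_{s'}^{\bG}(\xi'\circ\varphi)\circ\varphi^*&=J_{s_1'}^{\bG_1}(\xi'),\tag{6}\\
J_{s'}^{\bG}&=\textstyle\prod_iJ_{s_i'}^{\bG_i}.\tag{7}
\end{align*}
These are the same properties of $J$, for the primed data, and the primed data satisfy the relevant hypotheses. Indeed, $\bH$ is unchanged, $z'$ is central, $s'=\varphi^*(s_1')$ in (6), and $s'=(s_i')$ in (7). The characters $\chi'$ and $\xi'$ lie in the required series, and $\xi'$ is cuspidal in (5), by Lemma \ref{Formal}. In (2b) we have $\chi'(e_1)\neq0$ by \eqref{Hecke}. So all of the equations hold, and $K=J$.
\end{proof}

It remains to see that $\Gal(\QQ(\zeta_m)/\QQ)$ acts on the labels, as the statement in the introduction presumes. This follows from the theorem itself, with no information on the exponent of $\bG^{*F^*}$.

\begin{corollary}\label{Field}
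In the setting of Theorem \ref{Main}, the character $\nu=J_s(\chi)$ takes its values in $\QQ(\zeta_m)$, and the theorem holds equally for $\sigma\in\Gal(\QQ(\zeta_m)/\QQ)$.
\end{corollary}

\begin{proof}
If $\sigma\in\Gal(\overline{\QQ}/\QQ)$ fixes $\zeta_m$, then ${}^\sigma\chi=\chi$ and we may take $r=1$, so ${}^\sigma\nu=\nu$. This proves the first claim. For the second, apply Theorem \ref{Main} to any extension of $\sigma$ to $\overline{\QQ}$.
\end{proof}

\noindent{\bf Remark.} In \cite{DiMi90} and \cite[Theorem 5.1]{SrVi20}, the element $s$ is conjugated into a fixed maximal torus, and the Frobenius morphism of its centralizer is twisted accordingly. Conjugation commutes with taking powers and with the action of $\sigma$ on characters, so that version of the theorem is equivalent to Theorem \ref{Main}. Those papers also impose (4) and (5) for particular Levi subgroups, specified by data that depend on $s$ only through $\langle s\rangle$. The proof above applies unchanged to that formulation.

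\end{document}
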